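\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ic}{{}^{\rm ic}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\noindent{\Large\bf A Direct Proof of the Sum and Chain Rules for Maximal Monotone Operators\par}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.} Let $L:X\to Y$ be a bounded linear map between Banach spaces and let $M:Y\rightrightarrows Y^*$ be maximal monotone with closed convex domain. Voisei proved that $L^*ML$ is maximal monotone when $R(L)-D(M)$ generates, as a cone, a closed subspace. We give a short proof in which a point monotonically related to $L^*ML$ is lifted directly to $M$. It needs no conjugate functions, representability theory, or subdifferential calculus. The sum rule and all the other cases of Voisei's two theorems follow.

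\section{Introduction}

Rockafellar \cite{R70} showed that, in a reflexive Banach space, maximal monotone operators $A,B$ with $D(A)\cap\inte D(B)\ne\emptyset$ have a maximal monotone sum. The recent counterexamples of Yang \cite{Yang} (see also Bo\c{t} \cite{Bot}) show that without reflexivity some further assumption is needed. Voisei \cite{V06,V08} had found that closed convex domains suffice, even under a weaker qualification condition. This is the central case of the main results of \cite{V08}, the chain rule \cite[Theorem 5.9]{V08} and the sum rule \cite[Theorem 5.10]{V08}. For related treatments and extensions see Borwein \cite{Bor}, Simons \cite{S08}, Voisei and Z\u{a}linescu \cite{VZ}, and Yao \cite{Yao}.

The proof in \cite{V08} rests on the criterion that an operator is maximal monotone iff it is representable and of negative infimum (NI) type. Most later work takes the same route (see the account in \cite{V16}). Representability of $T=L^*ML$ comes from one duality theorem and a biconjugation. The NI property comes from a second use of duality, which computes the normal cone to $D(T)$, and from the maximality of that cone.

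This note checks the definition of maximality instead. We first treat the monotonically related points that lie over $D(T)$: an estimate along a segment and one Lagrange multiplier put them in $T$. It is then automatic that $T$ is unchanged by adding normals to $D(T)$, and this rules out all other points. Beyond elementary convexity, we use only the Hahn--Banach theorem, Baire's theorem, and Ekeland's principle.

Section 2 fixes the notation and proves two classical facts about convexity. Section 3 contains the proof of the chain and sum rules. Section 4 derives the remaining cases, so that Theorems 5.9 and 5.10 of \cite{V08} are obtained in full, together with Theorem 5.13 on convex graphs.

\section{The Fitzpatrick function. Multipliers and support points}

Throughout, $X,Y$ are real Banach spaces and all topologies are norm topologies. Operators are identified with their graphs, and $p(x,x^*)=\ip{x}{x^*}$. A point $z\in X\times X^*$ is \emph{monotonically related} to $A\subset X\times X^*$ if $p(z-a)\ge0$ for all $a\in A$. A monotone operator is maximal exactly when it contains all such points.

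We write $D(f)=\{f<\infty\}$ for a function $f$, and $i_K$ for the function equal to $0$ on $K$ and $\infty$ elsewhere. For a convex set $Q$, the condition $0\in\ic Q$ means that $\cone Q=\bigcup_{\lambda>0}\lambda Q$ is a closed linear subspace. The normal cone to $K\subset X$ is
\[
N_K=\{(k,n^*)\in K\times X^*;\ \ip{c-k}{n^*}\le0\ \text{for all }c\in K\}.
\]
If $A$ is monotone, then $A+N_{D(A)}$ is a monotone extension of $A$. Hence
\begin{equation}\label{normal}
\text{every point of }A+N_{D(A)}\text{ is monotonically related to }A.
\end{equation}

The Fitzpatrick function \cite{F} of a non-empty operator $A$ is given, at $z=(x,x^*)$, by
\[
h_A(z)=\sup_{(a,a^*)\in A}\{\ip{x-a}{a^*}+\ip{a}{x^*}\}=p(z)-\inf_{w\in A}p(z-w).
\]
By the first expression, $h_A$ is convex and lower semicontinuous. By the second, $h_A=p$ on $A$ if $A$ is monotone, and moreover $h_A>p$ off $A$ if $A$ is maximal monotone. Let $P_A$ denote the projection of $D(h_A)$ onto $X$. For monotone $A$ it is a convex set containing $D(A)$.

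Our first tool is the multiplier rule under the condition of Robinson \cite{Rob} and Attouch--Brezis \cite{AB}; compare \cite[Theorem 2.7.1]{Z}. We include the standard argument so that the whole proof is on view.

\begin{lemma}\label{mult}
Let $E$ be a Banach space, $S:E\to Y$ bounded linear, and $f:E\to\mathbb R\cup\{\infty\}$ convex and lower semicontinuous. If $0\in\ic S(D(f))$ and $f\ge0$ on $\ker S$, then some $\eta\in Y^*$ satisfies $\ip{Se}{\eta}\le f(e)$ for all $e\in E$.
\end{lemma}

\begin{proof}
On the Banach space $V=\cone S(D(f))$ put
\[
q(v)=\inf\{\lambda f(e);\ \lambda>0,\ e\in D(f),\ \lambda Se=v\}<\infty.
\]
This function is positively homogeneous, it is subadditive because $f$ is convex, and $q(0)=0$ by hypothesis. Since $0\le q(v)+q(-v)$, it is finite. The Hahn--Banach theorem gives a linear $\ell\le q$ on $V$, so $\ell(Se)\le f(e)$ on $D(f)$. It remains to prove that $\ell$ is continuous, for then any continuous linear extension $\eta$ will do.

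Fix $e_0\in D(f)\cap\ker S$. The set $G=\{e;\ \|e-e_0\|\le1,\ f(e)\le f(e_0)+1\}$ is bounded, closed and convex. It contains an initial piece of the segment from $e_0$ to any point of $D(f)$, so $S(G)$ is absorbing in $V$. By Baire's theorem, $\overline{S(G)}$ contains a ball $U$ of $V$ centered at $0$. Given $v_0\in U$, choose successively $e_n\in G$ and $v_n\in U$ with $v_{n-1}=Se_n+\frac12v_n$ for $n\ge1$. Then
\[
\tfrac12v_0=S\Big(\sum_{n\ge1}2^{-n}e_n\Big)\in S(G).
\]
Thus $\ell\le f(e_0)+1$ on $\frac12U$, and $\ell$ is continuous.
\end{proof}

The second tool is due to Bishop and Phelps \cite{BP}. The proof is the known ``petal'' argument (cf.\ \cite{P}).

\begin{lemma}\label{support}
If $K\subset X$ is non-empty, closed and convex and $x\notin K$, then $\ip{x-k}{n^*}>0$ for some $(k,n^*)\in N_K$.
\end{lemma}

\begin{proof}
Ekeland's principle \cite{E}, applied to $\|x-\cdot\|$ on $K$, gives a point $k\in K$ that minimizes $g=\|x-\cdot\|+\frac12\|\cdot-k\|$ over $K$. The open convex set $W=\{w\in X;\ g(w)<g(k)\}$ misses $K$, so some $n^*\in X^*$ satisfies $\ip{c}{n^*}<\ip{w}{n^*}$ for all $c\in K$, $w\in W$. Now $k+t(x-k)\in W$ for $0<t\le1$. Taking $t=1$ and $c=k$ gives the inequality, and letting $t\downarrow0$ gives $(k,n^*)\in N_K$.
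\end{proof}

\section{A direct proof of the chain and sum rules}

We begin with an observation taken, with its argument, from \cite[Proposition 5.7]{V08}.

\begin{lemma}\label{ray}
Suppose that $T:X\rightrightarrows X^*$ has a non-empty closed convex domain $K$ and that $T+N_K\subset T$. If $(x,x^*)$ is monotonically related to $T$, then $x\in K$.
\end{lemma}

\begin{proof}
Otherwise take $(k,n^*)$ from Lemma \ref{support} and $k^*\in Tk$. For all $t>0$ we have $k^*+tn^*\in Tk$, so $\ip{x-k}{x^*-k^*}\ge t\ip{x-k}{n^*}$. This fails for large $t$.
\end{proof}

From now on $L:X\to Y$ is bounded linear with range $R(L)$, the operator $M:Y\rightrightarrows Y^*$ is maximal monotone, and $T=L^*ML$. Thus $T$ is monotone and $D(T)=L^{-1}(D(M))$.

The first assertion below is \cite[Theorem 5.9($\beta$)]{V08}. The second has the same proof and will give the other cases.

\begin{theorem}\label{chain}
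If $D(M)$ is closed convex and $0\in\ic(R(L)-D(M))$, then $T$ is maximal monotone. More generally, $T$ is maximal monotone if some closed convex set $C\supset D(M)$ satisfies
\begin{equation}\label{cq}
L^{-1}(C)=D(T),\qquad 0\in\ic\big(R(L)-(C\cap P_M)\big).
\end{equation}
\end{theorem}

\begin{proof}
The first assertion is the case $C=D(M)$ of the second. By (\ref{cq}), the set $K=D(T)$ is non-empty, closed and convex.

\smallskip
\emph{Step 1. If $(x,x^*)$ is monotonically related to $T$ and $x\in K$, then $x^*\in Tx$.}

Replacing $M$ by $M(Lx+\cdot)$ and $C$ by $C-Lx$ shifts $P_M$ by $-Lx$ and preserves (\ref{cq}). So we may assume that $x=0$.

Let $u\in K$, $y^*\in Y^*$ and $0<t<1$. Since $tu\in K$, there is $m_t^*\in M(tLu)$. Testing $(0,x^*)$ against $(tu,L^*m_t^*)\in T$ gives $\ip{Lu}{m_t^*}\ge\ip{u}{x^*}$. Hence, by the definition of $h_M$,
\[
h_M(Lu,y^*)\ge(1-t)\ip{Lu}{m_t^*}+t\ip{Lu}{y^*}\ge(1-t)\ip{u}{x^*}+t\ip{Lu}{y^*}.
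\]
Letting $t\downarrow0$ we get
\begin{equation}\label{key}
h_M(Lu,y^*)\ge\ip{u}{x^*},\qquad u\in K,\ y^*\in Y^*.
\end{equation}

On $E=X\times Y\times Y^*$ define
\[
S(u,y,y^*)=y-Lu,\qquad f(u,y,y^*)=h_M(y,y^*)+i_C(y)-\ip{u}{x^*}.
\]
Then $S(D(f))=(C\cap P_M)-R(L)$, and (\ref{key}) says that $f\ge0$ on $\ker S$. Let $\eta$ be given by Lemma \ref{mult}. At points of $M$ we have $h_M=p$ and $i_C=0$, so
\begin{equation}\label{lift}
\ip{u}{x^*-L^*\eta}\le\ip{m}{m^*-\eta},\qquad u\in X,\ (m,m^*)\in M.
\end{equation}
As $u$ is arbitrary, $x^*=L^*\eta$. Now (\ref{lift}) says that $(0,\eta)$ is monotonically related to $M$. Therefore $\eta\in M0$ and $x^*\in T0$.

\smallskip
\emph{Step 2.} By (\ref{normal}), Step 1 applies to every point of $T+N_K$, so $T+N_K\subset T$. By Lemma \ref{ray}, every $(x,x^*)$ monotonically related to $T$ has $x\in K$. By Step 1, it belongs to $T$.
\end{proof}

The sum rule follows by the usual passage to the diagonal. Its first assertion is \cite[Theorem 5.10($\beta$)]{V08}.

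\begin{theorem}\label{sum}
Let $A,B:X\rightrightarrows X^*$ be maximal monotone. If $D(A),D(B)$ are closed convex and $0\in\ic(D(A)-D(B))$, then $A+B$ is maximal monotone. More generally, this conclusion holds if some closed convex sets $C_A\supset D(A)$, $C_B\supset D(B)$ satisfy
\[
C_A\cap C_B=D(A)\cap D(B),\qquad 0\in\ic\big((C_A\cap P_A)-(C_B\cap P_B)\big).
\]
\end{theorem}

\begin{proof}
Put $Y=X\times X$, $Lx=(x,x)$, $M(x_1,x_2)=Ax_1\times Bx_2$ and $C=C_A\times C_B$. Then $T=A+B$ and $L^{-1}(C)=D(T)$. The function $h_M$ is the sum of $h_A$ and $h_B$ in separate variables. Hence $P_M=P_A\times P_B$, and $h_M>p$ off $M$, so the monotone operator $M$ is maximal.

For $U,W\subset X$, the set $R(L)-U\times W$ is the preimage of $U-W$ under the bounded linear map $(x_1,x_2)\mapsto x_2-x_1$. The cones they generate are related in the same way. With $U=C_A\cap P_A$ and $W=C_B\cap P_B$ this gives (\ref{cq}), and Theorem \ref{chain} applies.
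\end{proof}

\begin{remark}
Testing monotonicity along a shrinking segment is Minty's device \cite{M}. Here the selections $m_t^*$ drop out before the limit is taken, so they need not be bounded. Estimate (\ref{key}) replaces the differentiation of $h_T-p$ in \cite[Theorem 3.4]{V08}.

Duality is applied to Fitzpatrick-type functions with an affine perturbation in the second proof of \cite[Theorem 5.3]{V08}, where it yields representability. Because of (\ref{key}), our multiplier yields maximality over $D(T)$ at once. This is why the formula $N_{D(T)}=L^*N_{D(M)}L$ never has to be proved.
\end{remark}

\section{Interior points, NI type, and convex graphs}

The cases involving interior points use a theorem of Rockafellar \cite{R69}. It follows from the inclusion $\inte P_M\subset D(M)$ of Simons \cite{S06}, which is another instance of Lemma \ref{mult}.

\begin{lemma}\label{int}
If $\inte D(M)\ne\emptyset$, then $\overline{D(M)}$ is convex and its interior lies in $D(M)$.
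\end{lemma}

\begin{proof}
Take a point of $\inte P_M$ and translate it to $0$. Maximality gives $h_M(0,y^*)\ge0$ for all $y^*$. Lemma \ref{mult}, with $f=h_M$ and $S(y,y^*)=y$, provides $\eta$ with $\ip{m}{\eta}\le\ip{m}{m^*}$ on $M$, so $\eta\in M0$. Thus $\inte P_M\subset D(M)\subset P_M$. Since $P_M$ is convex with non-empty interior, we get $\overline{D(M)}=\overline{P_M}$ and $\inte\overline{P_M}=\inte P_M$.
\end{proof}

As in \cite{V08}, a non-empty operator $T$ is of \emph{NI type} if $h_T\ge p$ on $X\times X^*$. The hypotheses of Lemma \ref{ray} imply this property. Indeed, suppose that $h_T(z)<p(z)$ for $z=(x,x^*)$. Then $p(z-a)>0$ for all $a\in T$, so $x\in D(T)$ by the lemma. But $p(z-a)=0$ for $a\in\{x\}\times Tx$, a contradiction.

We keep the labels of \cite{V08} in the next two statements.

\begin{theorem}[{\cite[Theorem 5.9]{V08}}]
Let $L,M,T$ be as in Section 3.

$(\alpha)$ If $D(T)$ is non-empty, closed and convex and $N_{D(T)}=L^*N_{D(M)}L$, then $T$ is of NI type.

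$(\gamma)$ If $D(T)$ is closed and $R(L)$ meets $\inte D(M)$, then $T$ is maximal monotone.
\end{theorem}

\begin{proof}
$(\alpha)$ By (\ref{normal}) and maximality, $M+N_{D(M)}=M$. Hence $T+N_{D(T)}=T$, and the preceding observation applies.

$(\gamma)$ Let $C=\overline{D(M)}$ and choose $x_0$ with $Lx_0\in\inte D(M)$. If $Lx\in C$ and $0<t\le1$, then $L((1-t)x+tx_0)\in\inte C\subset D(M)$ by Lemma \ref{int}. Since $D(T)$ is closed, $x\in D(T)$. So $L^{-1}(C)=D(T)$. Moreover $R(L)-(C\cap P_M)$ contains $Lx_0-D(M)$, a neighborhood of $0$. Apply Theorem \ref{chain}.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.10]{V08}}]
Let $A,B:X\rightrightarrows X^*$ be maximal monotone and put $K=D(A)\cap D(B)$. The sum $A+B$ is of NI type in each of the cases

$(\alpha)$ $K$ is non-empty, closed and convex, and $N_K=N_{D(A)}+N_{D(B)}$;

$(\delta)$ $D(A)$ is closed, convex and contained in $D(B)$.

\noindent It is maximal monotone in each of the cases

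$(\gamma)$ $K$ is closed, $\overline{D(A)}$ is convex, and $D(A)$ meets $\inte D(B)$;

$(\epsilon)$ the hypothesis of $(\delta)$ holds and $0\in\ic(D(A)-P_B)$.

\noindent In case $(\gamma)$ we also have $K=\overline{D(A)}\cap\overline{D(B)}$.
\end{theorem}

\begin{proof}
$(\alpha),(\delta)$ We have $A+N_{D(A)}=A$ and $B+N_{D(B)}=B$. In both cases this gives $A+B+N_K=A+B$, so the hypotheses of Lemma \ref{ray} hold.

$(\gamma)$ Let $C_A=\overline{D(A)}$, $C_B=\overline{D(B)}$ and $x_0\in D(A)\cap\inte D(B)$. By Lemma \ref{int}, $C_B$ is convex and $\inte C_B\subset D(B)$. For $x\in C_A\cap C_B$ and $0<t\le1$,
\[
(1-t)x+tx_0\in C_A\cap\inte C_B\subset\overline{D(A)\cap\inte C_B}\subset K.
\]
Letting $t\downarrow0$ shows that $C_A\cap C_B=K$. Since $x_0-D(B)$ is a neighborhood of $0$, Theorem \ref{sum} applies.

$(\epsilon)$ Apply Theorem \ref{sum} with $C_A=D(A)$ and $C_B=X$.
\end{proof}

For a convex graph one can use $p+i_M$ in place of $h_M$, as is done in \cite{V08}. The multiplier alone then suffices.

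\begin{theorem}[{\cite[Theorem 5.13]{V08}}]
$(\alpha)$ If $M$ has a convex graph and $0\in\ic(R(L)-D(M))$, then $T$ is maximal monotone.

$(\beta)$ If $A,B$ are maximal monotone with convex graphs and $0\in\ic(D(A)-D(B))$, then $A+B$ is maximal monotone.
\end{theorem}

\begin{proof}
$(\alpha)$ The function $p$ is continuous, and $M$ is closed by maximality. For $a,b\in M$ and $0\le t\le1$,
\[
tp(a)+(1-t)p(b)-p(ta+(1-t)b)=t(1-t)p(a-b)\ge0.
\]
So $p+i_M$ is convex and lower semicontinuous. Let $(x,x^*)$ be monotonically related to $T$, and translate so that $x=0$. Then $f(u,y,y^*)=(p+i_M)(y,y^*)-\ip{u}{x^*}$ is non-negative on the kernel of $S(u,y,y^*)=y-Lu$, and $S(D(f))=D(M)-R(L)$. Lemma \ref{mult} gives (\ref{lift}), and $x^*\in T0$ as before.

$(\beta)$ Apply $(\alpha)$ to the pair $L,M$ from the proof of Theorem \ref{sum}.
\end{proof}

\end{document}
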